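\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\T{\mathbb T}
\newcommand\Or{\mathrm O}
\newcommand\SO{\mathrm{SO}}
\newcommand\U{\mathrm U}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Hom{Hom}

\title{The 6-Dimensional Point Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite subgroups of $\Or(6)$ up to conjugacy. The irreducible ones form 88 infinite families together with 72 individual groups, and we list them without repetition. The reducible ones are described by explicit constructions with exact conjugacy criteria.

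The groups with an invariant torus are governed by the three-dimensional space groups. Exactly 203 of the 230 space groups occur in this role.
\end{abstract}

\section{Introduction and Results}

The finite subgroups of $\Or(d)$ are known as the \emph{$d$-dimensional point groups}. Rastanawi and Rote~\cite{RR} organized the case $d=4$ according to the geometric structures that a group preserves. They singled out $d=6$ as the next dimension that needs substantial work. We treat this dimension. Groups that are conjugate in $\Or(d)$ are regarded as equal. The \emph{type} of a reducible group lists the dimensions of its irreducible summands.

\begin{theorem}\label{main}
Every 6-dimensional point group belongs to exactly one of the following classes. The irreducible groups are
\begin{enumerate}
\item[(1)] 57 polyhedral groups (Proposition~\ref{poly}),
\item[(2)] 31 one-parameter families of tubical groups (Table~\ref{tab:tub}),
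\item[(3)] 57 families of regular toroidal groups (Table~\ref{tab:tor}), of which 35 have one parameter, 17 have two, and 5 have three,
\item[(4)] 15 small toroidal groups (Proposition~\ref{small}).
\end{enumerate}
The reducible groups are
\begin{enumerate}
\item[(5)] 75 groups of type $5+1$, 93 of type $3+3$, 160 of type $3+1+1+1$, and 68 diagonal groups,
\item[(6)] 586 one-parameter families of plane extensions of the polyhedral, axial and diagonal 4-dimensional groups,
\item[(7)] the plane extensions of the tubical and the irreducible toroidal 4-dimensional groups,
\item[(8)] 74 families of triaxial groups, one for each triclinic, monoclinic or orthorhombic space group.
\end{enumerate}
The lists (1)--(6) contain no duplications. In (7) and (8), the parameters of a group are unique up to the finite symmetries given in Propositions~\ref{ext} and~\ref{triax}.
\end{theorem}

The classification stops short in two respects. In (7) and (8) we do not select a representative from each finite set of equivalent parameters. Also, unlike \cite{RR}, we do not distinguish a group from its mirror image. The proofs use no computer calculations, and the earlier results on which they rest are stated in Section~\ref{facts}.

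\paragraph{Overview of the groups.}
We borrow the names of the classes from \cite{RR}. A \emph{tubical} group preserves a Hopf bundle on $S^5$ and acts on its base, the complex projective plane, as one of 17 finite groups. A \emph{toroidal} group permutes three orthogonal planes, and so it acts on a flat 3-torus. The regular toroidal families correspond to the cubic and trigonal space groups. The \emph{polyhedral} groups preserve neither structure. They include the symmetry groups of the simplex, the cube and the root system $E_6$.

Much of the work goes into the groups that preserve several structures at once. For irreducible groups these can be isolated completely (Lemma~\ref{tri}).

\paragraph{Space groups.}
Rastanawi and Rote expected that all 230 space groups would appear among the actions on the 3-torus. In fact, the 27 hexagonal ones do not appear, and all others do (Corollary~\ref{203}).

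\section{Point groups}

\subsection{Notation}
We write $C_n$ and $D_{2n}$ for the cyclic and dihedral groups of orders $n$ and $2n$. The groups $T,O,I<\SO(3)$ are the polyhedral rotation groups, and $V<T$ is the group of diagonal rotations. The group of signed permutation matrices is $B_d$. Four-dimensional groups carry their names from \cite{CS,RR}. We put $\omega=e^{2\pi i/3}$, and $\kappa$ denotes complex conjugation. Thus $\Or(2)=\U(1)\rtimes\langle\kappa\rangle$. A \emph{real character} is a homomorphism to $\{\pm1\}$.

A \emph{line system}, \emph{plane system} or \emph{3-space system} of $G<\Or(6)$ is an orthogonal decomposition of $\R^6$ into subspaces of the stated kind that are permuted by $G$. A \emph{Hopf bundle} is given by a pair $\pm J$ of orthogonal maps with $J^2=-\id$.

We write $K(G)$ for the subgroup generated by the elements of odd order. It has no subgroup of index~2. Hence it commutes with $J$ whenever $G$ preserves $\pm J$, and it preserves both members of every 3-space system of $G$.

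\subsection{Previous classifications}
\begin{itemize}
\item The case $d=4$ goes back to Goursat~\cite{Goursat}; see \cite{CS,RR}. Mecchia and Zimmermann~\cite{MZ} described the finite subgroups of $\SO(5)$.
\item Blichfeldt's collineation groups of degree~4 \cite{Bl}, restated by Hanany and He~\cite{HH}, correspond to the subgroups of $\SO(6)$ that contain $-\id$. The 30 primitive collineation groups are listed there individually, but the infinite families are not enumerated up to conjugacy.
\item Lindsey~\cite{Li} determined the primitive complex linear groups of degree~6.
\item B\'acskai, Flannery and O'Brien~\cite{BFO} listed the finite irreducible subgroups of $\GL_3(\C)$ without repetition. Their list covers those groups in (2)--(4) that lie in $\U(3)$.
\item The finitely many 6-dimensional groups that preserve a lattice were enumerated by computer by Plesken and Schulz~\cite{PS}.
\end{itemize}

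\subsection{Results that we use}\label{facts}
Besides textbook group theory, we use the tables of 4-dimensional groups in \cite{RR} and the following facts.

\smallskip\noindent\textbf{Fact A} (\cite{Bl}; see \cite[Theorem 4.8]{DI}).
Let $t$ be the cyclic shift of the coordinates of $\C^3$, let $\delta=\diag(1,\omega,\omega^2)$, and let $E\cong\F_3^2$ be the image of $\langle t,\delta\rangle$ in $\mathrm{PU}(3)$. The normalizer of $E$ is the Hessian group $E\rtimes\SL_2(3)$. Up to conjugacy, the finite primitive subgroups of $\mathrm{PU}(3)$ are $A_5$, $L_2(7)$, $A_6$, and $E\rtimes S$ for $S=C_4,Q_8,\SL_2(3)$. The first two lift to $\mathrm{SU}(3)$. The preimage of $A_6$ in $\mathrm{SU}(3)$ is a perfect triple cover.

\smallskip\noindent\textbf{Fact B} (\cite{Br,Li}; see \cite{HM,Atlas}).
Up to conjugacy, the absolutely irreducible quasisimple finite subgroups of $\Or(5)$ are $A_5$ and $A_6$. Those of $\Or(6)$ are $A_7$, $L_2(7)$ and $U_4(2)$. Their normalizers are the direct products of $\{\pm\id\}$ with $S_5$, $S_6$, $S_7$, $\mathrm{PGL}_2(7)$ and $W(E_6)$, respectively.

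\smallskip\noindent\textbf{Fact C} (\cite{IT}).
Of the 230 space groups, 27 are hexagonal. Up to affine equivalence, there are
\begin{itemize}
\item 74 triclinic, monoclinic and orthorhombic groups,
\item 35 cubic groups (14 primitive, 10 body-centered and 11 face-centered),
\item 22 trigonal groups (15 with a hexagonal lattice and 7 with a rhombohedral lattice).
\end{itemize}
For a trigonal group, the linear parts of the affine normalizer \cite[Chapter 3.5]{IT} form a group between $622$ and $6/mmm$ if the lattice is hexagonal. They form the group $\bar3m$ if it is rhombohedral.

\subsection{Two lifting lemmas}
Both lemmas are versions of Goursat's method~\cite{Goursat}. Let $\pi_n\colon\Or(2)\to\Or(2)$ be the homomorphism that fixes $\kappa$ and raises rotations to the $n$-th power. It is surjective with kernel $C_n$.

\begin{lemma}\label{plane}
Let $A$ be a finite group. Up to conjugation by $\Or(2)$, the finite subgroups of $A\times\Or(2)$ that project onto $A$ are
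\[
A(n,\rho)=\{(a,b):\pi_n(b)=\rho(a)\},\qquad
A[n,\varepsilon]=\{(a,b):\pi_n(b)\in\varepsilon(a)\{1,\kappa\}\},
\]
where $n\ge1$, $\rho\colon A\to\Or(2)$ is a representation, and $\varepsilon$ is a real character. The subgroup determines $n$, and it determines $\varepsilon$ or the equivalence class of $\rho$.
\end{lemma}
\begin{proof}
The subgroup meets $\Or(2)$ in $N=C_n$ or, after conjugation, in $N=\pi_n^{-1}\{1,\kappa\}$. Modulo $N$, it is the graph of a homomorphism from $A$ to $N_{\Or(2)}(N)/N$. The map $\pi_n$ identifies this quotient with $\Or(2)$ or $\{\pm1\}$, respectively.
\end{proof}

We call these groups the \emph{plane extensions} of $A$. The representations $\rho$ are easy to list. Let $A_0$ be the subgroup of index at most~2 on which $\rho$ takes values in $\U(1)$. Up to conjugation by a rotation, $\rho$ is determined by its restriction $\chi\colon A_0\to\U(1)$. A homomorphism $\chi$ arises in this way if and only if
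\begin{equation}\label{sq}
\chi(a^2)=1\quad\text{for all }a\in A\setminus A_0.
\end{equation}

Next, write $\Or(3)\wr C_2=Z\rtimes W$, where $Z=\{\pm1\}^2$ and $W=\SO(3)\wr C_2$. Let $\sigma\in W$ exchange the two copies of $\R^3$. The quaternion representation of \cite{RR} identifies $W$ with $\Or(4)/\{\pm\id\}$, and it identifies $\sigma$ with quaternion conjugation. We name subgroups of $W$ by their preimages in $\Or(4)$.

\begin{lemma}\label{pair}
Let $H<W$ be finite, and put $H_0=H\cap\SO(3)^2$. Up to conjugation by $Z$, a group $G<\Or(3)\wr C_2$ with image $H$ is specified by $Y=G\cap Z$ and the following data.
\begin{enumerate}
\item[(a)] If $H=H_0$, then $Y$ is arbitrary, and we choose an element of $\Hom(H,Z/Y)$.
\item[(b)] If $H\ne H_0$, then either $Y=1$ and we choose a real character of $H_0$, or $Y=\{\pm\id\}$ and we choose a real character of $H$, or $Y=Z$.
\end{enumerate}
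The conjugacy classes in $\Or(3)\wr C_2$ are the orbits of $N_W(H)$ on these data. Moreover, $K(G)=K(H)$.
\end{lemma}
\begin{proof}
The subgroup $Y$ must be $H$-invariant, and $G/Y$ is a complement to $Z/Y$ in $(Z/Y)\rtimes H$. Such complements are classified by $H^1(H,Z/Y)$. The action on $Z/Y$ is trivial except in case (b) with $Y=1$. There $Z$ is induced from $H_0$, and Shapiro's lemma gives $\Hom(H_0,\pm1)$. Finally, all elements of odd order lie in $\SO(3)^2$, and this subgroup maps injectively to $W$.
\end{proof}

\section{Classification of the irreducible groups}

\begin{proposition}\label{coarse}
An irreducible point group $G<\Or(6)$ has at least one of the following:
\begin{enumerate}
\item[(i)] an invariant Hopf bundle,
\item[(ii)] a plane system,
\item[(iii)] a 3-space system,
\item[(iv)] a line system, permuted primitively, such that some element other than $\pm\id$ preserves all six lines,
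\item[(v)] an absolutely irreducible normal subgroup $A_7$, $L_2(7)$ or $U_4(2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that (i)--(iv) fail. Let $N\not\le\{\pm\id\}$ be a normal subgroup. By Clifford's theorem, $G$ permutes the isotypic components of $N$ transitively. Two or three components would give (iii) or (ii). Six components would give (iv) or, if they are permuted imprimitively, (ii) or (iii). So $\R^6$ is a multiple of one irreducible $N$-module, of dimension 2, 3 or 6.

In dimension~2, the group $N$ has a characteristic cyclic subgroup of order at least~3 whose elements have the form $a+bJ$ for a fixed $J$. This gives (i). In dimension~3, the commuting algebra of $N$ is $M_2(\R)$. In dimension~6, it is $\R$ or $\C$. The skew-symmetric elements of $M_2(\R)$ or $\C$ form a line, which again gives (i). Thus every such $N$ is absolutely irreducible.

A $p$-group has no absolutely irreducible representation of degree~6. So the Fitting subgroup lies in $\{\pm\id\}$, and $G$ has a quasisimple component. The product of the components is absolutely irreducible and acts by a tensor product. Two components would have degrees 2 and 3. Each would then be normal without being absolutely irreducible. Hence there is just one component, and Fact~B gives (v).
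\end{proof}

\section{The tubical groups}

The stabilizer of a Hopf bundle is $\widehat\U=\U(3)\rtimes\langle\kappa\rangle$. A bar denotes images in $\widehat\U/\U(1)$, and a subscript~0 denotes the subgroup of complex linear elements.

By Fact~A, the groups $A_5$, $L_2(7)$ and $A_6$ are self-normalizing in $\mathrm{PU}(3)$, and each is conjugate to its complex conjugate. So each has exactly one extension by antilinear elements. The first two extensions are $A_5\times\langle\kappa\rangle$ and $\mathrm{PGL}_2(7)$. Since $\kappa$ fixes $t$ and inverts $\delta$, the full normalizer of $E$ is $E\rtimes\GL_2(3)$.

We call an irreducible group $G<\widehat\U$ \emph{tubical} if
\begin{itemize}
\item $\bar G_0$ is $A_5$, $L_2(7)$ or $A_6$, or
\item $\bar G=E\rtimes S$, where $S\le\GL_2(3)$ is a 2-group or contains $\SL_2(3)$ (the \emph{Hessian case}).
\end{itemize}
There are nine conjugacy classes of 2-subgroups in $\GL_2(3)$. This gives the 17 groups $\bar G$ of Table~\ref{tab:tub}.

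\begin{table}[ht]\centering
\begin{tabular}{|lcl||lcl|}\hline
$\bar G=\bar G_0$&families&order of $\chi$&$\bar G\neq\bar G_0$&families&order of $\chi$\\\hline
$A_5$&1&&$A_5\times C_2$&1&\\
$L_2(7)$&1&&$\mathrm{PGL}_2(7)$&1&\\
$A_6$&1&1&$A_6.2$&1&1\\\hline
$S=1$&2&1, 3&$S=\langle\diag(1,-1)\rangle$&2&1, 3\\
$S=\langle-1\rangle$&2&1, 2&$S=C_2^2$&2&1, 2\\
$S=C_4$&3&1, 2, 4&$S=D_8$&3&1, 2, 4\\
&&&$S=C_8$&1&1\\
$S=Q_8$&2&1, 2&$S=SD_{16}$&2&1, 2\\
$S=\SL_2(3)$&3&1, 3, 3&$S=\GL_2(3)$&3&1, 3, 3\\\hline
\end{tabular}
\caption{The 31 tubical families. The parameter satisfies $n\ge3$ in the first row and $n\ge1$ elsewhere. The order is $n|\bar G|$ in the first two rows and $3n|\bar G|$ in the others.}\label{tab:tub}
\end{table}

\subsection{The families}
Extend the determinant to a homomorphism $\det\colon\widehat\U\to\Or(2)$ by $\det\kappa=\kappa$.

\begin{proposition}\label{tub}
Table~\ref{tab:tub} lists each tubical group once. In the first two rows, $G$ is determined by $\bar G$ and the order $n$ of its scalar subgroup. In the other rows,
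\begin{equation}\label{tubform}
G=\{\,g\in\widehat\U:\bar g\in\bar G,\ \pi_n(\det g)=\rho(\bar g)\,\},
\end{equation}
where $\rho\colon\bar G\to\Or(2)$ takes values in $\U(1)$ exactly on $\bar G_0$ and restricts there to $\chi$.
\end{proposition}
\begin{proof}
In the Hessian case, let $R$ be the Sylow 3-subgroup of the nilpotent preimage of $E$ in $G$. Otherwise let $R$ be the largest perfect subgroup of $G$. Then $R$ is normal and has no subgroup of index~2. Its commuting algebra is $\C$, or $M_2(\R)$ for $A_5$. So the invariant Hopf bundle is unique, and it suffices to classify the groups up to conjugacy in $\widehat\U$.

In the first two rows, $G_0=R\times C_n$. If $G\ne G_0$, choose $g\in G\setminus G_0$ such that $\bar g$ is a prescribed involution. Then $g^2$ is a real scalar of determinant~1, so $g^2=\id$. All scalar multiples of $g$ are conjugate under scalars. This gives one group for each $n$. It is reducible exactly when $R=A_5$ and $n\le2$.

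In the other rows, the commutator subgroup of $G$ contains the scalar $\omega$. The map $g\mapsto(\bar g,\det g)$ on $\widehat\U$ has kernel $\langle\omega\rangle$. Its image consists of the pairs whose entries are both linear or both antilinear. Lemma~\ref{plane} therefore gives \eqref{tubform}. It remains to list the characters $\chi$ satisfying \eqref{sq}, modulo the normalizer of $\bar G$. An antilinear element of the normalizer also conjugates the values of $\chi$. The order of $\chi$ is an invariant, and $\chi=1$ for $A_6$.

For $S=1$, the normalizer is transitive on the eight nontrivial characters of $E$. For $S=\langle\diag(1,-1)\rangle$, condition \eqref{sq} leaves three characters, and $-1$ exchanges the two nontrivial ones. In all other cases $-1\in S$, so $\chi$ is a character of $S_0$.
\begin{itemize}
\item If $S_0=\langle-1\rangle$, both characters occur.
\item If $S_0=C_4$, all four characters occur for $S=C_4$ and $S=D_8$, and $Q_8$ exchanges the two of order~4. For $S=C_8$, condition \eqref{sq} forces $\chi=1$.
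\item If $S=Q_8$, then $\SL_2(3)$ permutes the three nontrivial characters transitively. For $S=SD_{16}$, exactly one of them satisfies \eqref{sq}.
\item If $S_0=\SL_2(3)$, all three characters occur, since elements of determinant $-1$ have their squares in $Q_8$. They are inequivalent: $\kappa$ inverts both the abelianization and the values, so it fixes each character.\qedhere
\end{itemize}
\end{proof}

\subsection{Hopf bundles and plane systems}
Let $\T<\U(3)$ be the group of diagonal matrices, and let $\Delta<\T$ be the scalars. The shift $t$ has exactly three fixed points on $\T/\Delta$, namely the powers of $\delta$. So $\langle\bar\delta\rangle$ is the only $t$-invariant subgroup of order~3. Also, every element of $\T t$ is conjugate under $\T$ to a scalar multiple of $t$. Hence:
\begin{equation}\label{hess}
\text{If $X<\T\langle t\rangle$, $X\not\le\T$ and $|X\cap\T:X\cap\Delta|=3$, then $\bar X$ is conjugate to $E$.}
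\end{equation}

\begin{proposition}\label{hopf}
(a) An irreducible group with an invariant Hopf bundle is tubical or has a plane system.
(b) A tubical group with a plane system has at least two of them.
\end{proposition}
\begin{proof}
(a) A $G_0$-invariant complex line would generate a $G$-invariant subspace of real dimension at most~4. So $G_0$ is irreducible on $\C^3$. If it is primitive, then $G$ is tubical by Fact~A.

Otherwise $G_0$ permutes a system $\Pi$ of three complex lines. Let $D$ be the subgroup preserving each of them. If $D$ were scalar, $G_0$ would have an abelian subgroup of index at most~2, which is impossible in degree~3. So $D$ has three distinct characters on these lines. Suppose that $g\Pi\ne\Pi$ for some $g\in G$. Then $D$, being normal in $G_0$, permutes $g\Pi$ transitively. The kernel of this action has index~3, and it is scalar because $D$ is abelian. By \eqref{hess}, we may assume that $E$ is a normal Sylow subgroup of $\bar G_0$, of index at most~2. So $G$ is tubical.

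(b) The subgroup $R$ of the previous proof preserves no plane. It is therefore transitive on the plane system, and we are in the Hessian case. The kernel $R'$ of this action has odd order and preserves three planes, so it is abelian. It has index~3 in the nonabelian group $R$, so it contains the scalars of $R$. Thus $\bar R'$ is an $S$-invariant line in $E$. It follows that $S$ is a 2-group, and Maschke's theorem gives a second invariant line. The eigenspaces of these two subgroups of $E$ form two different plane systems.
\end{proof}

\section{The toroidal groups}

\subsection{Framed space groups}
We follow the method of \cite{RR} and lift the action on a torus to the universal cover. The stabilizer of the torus $|z_1|=|z_2|=|z_3|$ in $S^5$ is its full isometry group
\[
\Or(2)\wr S_3=\T\rtimes B_3,\qquad\T\cong\R^3/\Z^3 .
\]
We call the elements of $\T$ \emph{translations}. A finite subgroup $G$ lifts to a space group $\Gamma$ with lattice $L\supseteq\Z^3$ and linear part $P\le B_3$, and $G=\Gamma/\Z^3$.

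A \emph{frame} of a space group is a $P$-invariant set $\{\pm b_1,\pm b_2,\pm b_3\}\subset L$ with $b_1,b_2,b_3$ linearly independent. Using a frame as a coordinate basis reverses the lifting. The affine maps that preserve the standard frame form the group $\R^3\rtimes B_3$. This proves:

\begin{proposition}\label{frame}
The conjugacy classes of finite subgroups of $\Or(2)\wr S_3$ correspond bijectively to the affine equivalence classes of framed space groups.\qed
\end{proposition}

\begin{corollary}\label{203}
A space group is the lift of a 6-dimensional point group if and only if it is not hexagonal. Thus 203 of the 230 space groups occur.
\end{corollary}
\begin{proof}
A hexagonal point group contains an element of order~6 and trace $\pm2$. The elements of order~6 in $B_3$ have trace~0. Frames for the trigonal groups are given in Section~\ref{regular}. In all other cases, the conventional crystallographic basis gives a frame.
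\end{proof}

\subsection{Groups with several plane systems}
An irreducible group is transitive on each of its plane systems. So let $G<\Or(2)\wr S_3$ be transitive on the three planes. After changing signs of the torus coordinates, we may assume $t\in P$. Put
\[
A=G\cap\T,\qquad q=|A:A\cap\Delta| .
\]
The plane system is \emph{small} if $a^2=1$ for all $a\in A$. It is \emph{regular} if it is not small and $q\notin\{1,3\}$.

\begin{lemma}\label{tri}
Suppose that the plane system is not small.
\begin{enumerate}
\item[(a)] If $q=1$, then $G$ is reducible.
\item[(b)] If $q=3$, then $G$ is tubical.
\item[(c)] If the system is regular, then $G$ is irreducible and has no other plane system.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi_1,\chi_2,\chi_3$ be the coordinate characters of $A$. They are permuted cyclically by $t$. So an equation $\chi_i=\chi_j$ with $i\ne j$ forces $q=1$. An equation $\chi_i=\chi_j^{-1}$ forces $\chi_k^2=1$ for all $k$. Hence, if $q\ne1$, the planes are pairwise inequivalent irreducible $A$-modules, and $G$ is irreducible.

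Let $q\in\{1,3\}$. Then $A$ contains a scalar $\lambda$ of order at least~3; for $q=3$ we can take the commutator $\lambda=\omega$, by \eqref{hess}. If $P$ contained $V$, then $A$ would contain $(\lambda^2,1,1)$ and $(1,\lambda^2,1)$, giving $q\ge4$. A subgroup of $B_3$ that contains $t$ but not $V$ lies in $\pm S_3$. Therefore $G<\widehat\U$, and the preimage $X$ of $\langle t\rangle$ is normal in $G$ with index dividing~4.

If $q=1$, then $X$ is abelian. By It\^o's theorem, all irreducible representations of $G$ have degree a power of~2, which proves (a). If $q=3$, then \eqref{hess} proves (b).

For (c), let $\Pi'$ be another plane system. The normal subgroup $A$ cannot preserve all its planes, so it permutes them transitively. The kernel $A'$ of this action has index~3 in $A$ and is normal in $G$. Since $A$ is abelian, the planes of $\Pi'$ are equivalent $A'$-modules. Thus the six characters $\chi_i^{\pm1}$ have at most two different restrictions to $A'$. Two of the $\chi_i$ must agree on $A'$, and by symmetry all three agree. So $A'\le\Delta$ and $q$ divides~3, a contradiction.
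\end{proof}

An irreducible group is called \emph{regular toroidal} or \emph{small toroidal} if it has a plane system of the respective kind. By Lemma~\ref{tri}, every irreducible group with a plane system is regular toroidal, small toroidal or tubical.

These three classes are disjoint. A regular group has a unique plane system, so it is not small, and it is not tubical by Proposition~\ref{hopf}(b). A small group has order $3\cdot2^k$, whereas the order of a tubical group is divisible by 5, 7 or 27. In particular, \emph{every} plane system of a small group is small.

\subsection{The regular toroidal groups}\label{regular}
For a trigonal space group we use coordinates $\C\times\R$ in which the threefold rotation is multiplication by $\omega$. The lattice is either the hexagonal lattice $\Z[\omega]\times\Z$ or its rhombohedral sublattice $\{(z,y):z\equiv y\bmod\sqrt{-3}\}$ of index~3. Every frame has the form
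\begin{equation}\label{trig}
\pm(\alpha,c),\quad\pm(\omega\alpha,c),\quad\pm(\omega^2\alpha,c),\qquad (\alpha,c)\in L,\ \alpha\ne0,\ c\ge1 .
\end{equation}

\begin{table}[ht]\centering
\begin{tabular}{|l|c|l|c|}\hline
space groups&number&parameters&order\\\hline
cubic, primitive&14&$n\ge3$&$|P|n^3$\\
cubic, body-centered&10&$n\ge2$&$2|P|n^3$\\
cubic, face-centered&11&$n\ge2$&$4|P|n^3$\\\hline
$P3$, $P3_1$, $P\bar3$&3&$0\le\arg\alpha\le\pi/6$&$3|P||\alpha|^2c$\\
other trigonal, hexagonal lattice&12&$\alpha=m$ or $m\sqrt{-3}$, $m\ge1$&$3|P||\alpha|^2c$\\\hline
$R3$, $R\bar3$&2&$0\le\arg\alpha\le\pi/3$, $\alpha\equiv c\bmod\sqrt{-3}$&$|P||\alpha|^2c$\\
other rhombohedral&5&$\alpha\in\Z$, $\alpha\equiv c\bmod3$&$|P||\alpha|^2c$\\\hline
\end{tabular}
\caption{The 57 regular toroidal families. A cubic frame is $n$ times the conventional basis. A trigonal frame is given by \eqref{trig} with $\alpha\in\Z[\omega]$ and $|\alpha|\ge2$. In the last two rows, the case $|\alpha|=2$, $c\le2$ is excluded. In the fifth row, the space group dictates which form of $\alpha$ applies.}\label{tab:tor}
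\end{table}

\begin{proposition}
Table~\ref{tab:tor} lists each regular toroidal group once.
\end{proposition}
\begin{proof}
The plane system is unique. By Proposition~\ref{frame}, we must list the regular frames of the cubic and trigonal space groups, modulo their affine normalizers.

A frame of a cubic group lies along the three axes of $V$, and its vectors have equal length. So it is $n$ times the conventional basis. It is small exactly when it generates a lattice containing $2L$. This means $n=1$, or $n=2$ with $L$ primitive. All other cubic frames are regular, because the proof of Lemma~\ref{tri} excludes $q\in\{1,3\}$ when $V\le P$.

The frame \eqref{trig} generates a sublattice of index $3|\alpha|^2c$ in $\Z[\omega]\times\Z$, which gives the orders. Projection along the axis shows that $q=|\alpha|^2$. The only norms below~4 are 1 and~3, so we need $|\alpha|\ge2$.

If such a frame is small, then $\alpha$ divides~2 and $|A|$ divides~8. Hence $L$ is rhombohedral, $|\alpha|=2$ and $c\le2$. Conversely, in this case the action of $t$ splits $A$ as $C_2^2\times C_c$, and the frame is small.

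If $P\le\langle-t\rangle$, every set \eqref{trig} is invariant. Otherwise $P$ contains a map $(z,y)\mapsto\pm(\bar z,y)$ or $(z,y)\mapsto\pm(-\bar z,y)$, and only the first kind preserves the rhombohedral lattice. Invariance then means that $\alpha$ is real or purely imaginary, respectively, up to a power of $\omega$.

By Fact~C, the normalizer identifies $\alpha$ with $\omega\alpha$ and $\bar\alpha$, and in the case of a hexagonal lattice also with $-\alpha$. These generate all identifications, and the table gives one representative from each class.
\end{proof}

\subsection{The small toroidal groups}
\begin{proposition}\label{small}
There are exactly 15 small toroidal groups.
\end{proposition}
\begin{proof}
The subgroup $N$ that preserves all three planes is a 2-group. So $G$ contains an element of order~3 that permutes the planes cyclically, and we may assume $t\in G$. Put $M=[N,t]$. By coprime action, $M=[M,t]$ and $N=MC_N(t)$. The group $M$ is the Sylow 2-subgroup of $K(G)=M\langle t\rangle$, so it does not depend on the plane system.

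The normalizer of $\langle t\rangle$ in $\Or(2)\wr S_3$ is $\Or(2)\times S_3$, with $\Or(2)$ acting diagonally. Let $s$ exchange the last two planes. The Frattini argument gives
\[
G=M\langle t\rangle B,\qquad B=G\cap(\Or(2)\times\langle s\rangle).
\]
By smallness, $B$ meets $\U(1)\times1$ in at most $\{\pm\id\}$. We have $M\ne1$, since otherwise the fixed plane of $t$ would be invariant.

The image of $M$ in $P$ is trivial or $V$. If it is trivial, then $M$ consists of the even sign changes of $\C^3$, and $|M|=4$. Otherwise $M$ contains an element $x=(r,f,f')$ with a rotation $r$ and reflections $f,f'$. Both $x^2$ and the product of the three $t$-conjugates of $x$ are translations. Hence $r\in\{\pm1,\pm i\}$ and $f'=\pm rf$. After a diagonal rotation, $f=\kappa$.

If $r=\pm1$, then $M$ is diagonal on $\R^3\oplus i\R^3$. Since $M=[M,t]$, it lies in $V\times V$ and has order 4 or~16. If $r=\pm i$, then $x^2=(-1,1,1)$. So $M$ is generated by $\{\pm1\}^3$ and the cyclic shifts of $(i,\kappa,i\kappa)$, and it has order~32. We treat the three orders in turn.

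\smallskip\emph{Case $|M|=4$: two groups.}
The normal subgroup $M$ fixes no nonzero vector, and $t$ permutes its three nontrivial characters. So its eigenspaces form a plane system, and we work with this system. Now $K(G)=T$ acts on the first factor of $\R^3\otimes\R^2$. Thus $G$ is irreducible exactly when the projection of the 2-group $B$ to $\Or(2)$ contains $i$. By smallness, $B\cap(\U(1)\times\langle s\rangle)=\langle(i,s)\rangle$. Up to a rotation, $B$ is $\langle(i,s)\rangle$ or $\langle(i,s),(\kappa,1)\rangle$. These choices give small groups of orders 48 and~96.

\smallskip\emph{Case $|M|=16$: ten groups.}
The spaces $\R^3$ and $i\R^3$ are inequivalent irreducible modules of $K(G)$. They form the only 3-space system, and $G$ is irreducible exactly when it exchanges them. Apply Lemma~\ref{pair}(b) with $K(H)=\pm\frac13[T\times T]$. By the tables of \cite{RR}, the group $H$ is $[3,3,4^+]$, $[^+3,3,4]$ or $[3,3,4]$. Only the last two contain $\sigma$, and the last one is self-normalizing. For $Y=1$, $\{\pm\id\}$ and $Z$, the lemma gives
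\[
1+2+1,\qquad1+2+1,\qquad2+4+1
\]
groups, respectively.

All these groups permute the three complex coordinate lines and contain $V\times V$. A translation in such a group is either diagonal on $\R^3\oplus i\R^3$ or lies in $\pm i(V\times V)$. So the group is small exactly when it does not contain the scalar~$i$. It contains $i$ exactly when $\sigma\in H$ and either $Y=Z$, or $Y=\{\pm\id\}$ and the chosen character is $-1$ on $\sigma$. This leaves $4+2+4$ groups.

\smallskip\emph{Case $|M|=32$: three groups.}
The planes are inequivalent irreducible $M$-modules, so all groups in this case are irreducible. The group $B$ contains $-\id$. It must fix $(i,\kappa,i\kappa)$ modulo $\{\pm1\}^3$. The elements of $\Or(2)\times\langle s\rangle$ that do so form the group $\langle(e^{i\pi/4},s),(\kappa,1)\rangle\cong D_{16}$, which normalizes $K(G)$.

Smallness says that $B/\{\pm\id\}\le D_8$ avoids the central element $(i,1)$. There are three conjugacy classes of such subgroups: the trivial one and two of order~2. The resulting groups have orders 96, 192 and~192. The last two differ, since only one of them induces $S_3$ on the isotypic components of $M$.
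\end{proof}

\section{The polyhedral groups}

An irreducible group is \emph{polyhedral} if it has neither a plane system nor an invariant Hopf bundle. By Proposition~\ref{hopf}(a) and Lemma~\ref{tri}, these are the only irreducible groups that remain.

\begin{proposition}\label{poly}
There are exactly 57 polyhedral groups:
\begin{enumerate}
\item[(a)] the 32 subgroups of $\Or(3)\wr C_2$ in Table~\ref{tab:poly};
\item[(b)] ten subgroups of $B_6$ that induce one of the groups $Q=L_2(5),\mathrm{PGL}_2(5),A_6,S_6$ on the axes, namely the four full preimages and the six groups in which the product of the signs equals a given real character of $Q$;
\item[(c)] for each of $A_7$, $L_2(7)$ and $U_4(2)$, the five groups between it and its normalizer.
\end{enumerate}
\end{proposition}

\begin{table}[ht]\centering
\begin{tabular}{|l|r|cc|ccc|}\hline
$H$&$|H|$&$H_0/K(H)$&$H/K(H)$&$|Y|=1$&$|Y|=2$&$|Y|=4$\\\hline
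$[3,4,3^+]$&288&$1$&$C_2$&1&2&1\\
$[3,4,3]$&576&$C_2$&$C_2^2$&2&3&1\\
$[[3,4,3]^+]$&576&$C_2$&$C_4$&2&2&1\\
$[[3,4,3]]$&1152&$C_2^2$&$D_8$&4&4&1\\
$[3,3,5]$&7200&$1$&$C_2$&1&2&1\\
$[[3,3,3]]$&120&$1$&$C_2$&1&2&1\\\hline
\end{tabular}
\caption{The numbers of polyhedral groups with a 3-space system, in the notation of Lemma~\ref{pair}. The order of a group is $|H||Y|$.}\label{tab:poly}
\end{table}

\begin{proof}
We go through cases (iii)--(v) of Proposition~\ref{coarse}.

In case (iii), the stabilizer of each 3-space is irreducible on it. So $H$ comes from one of the 13 achiral polyhedral or axial 4-dimensional groups that contain $-\id$ (numbers 39--51 in \cite{RR}). Six of these lie in $[3,3,4]$. For them, $G$ permutes the planes spanned by corresponding coordinate axes of the two 3-spaces. Another one is $\pm\frac1{60}[I\times I]\cdot2$. For it, $K(G)$ has commuting algebra $M_2(\R)$, so $G$ preserves a Hopf bundle. The other six appear in Table~\ref{tab:poly}.

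For these, $K(G)$ is $T\times T$, $I\times I$, or a twisted diagonal copy of $I$. It acts on the two 3-spaces by inequivalent absolutely irreducible representations. Hence $G$ is irreducible, its 3-space system is unique, and it preserves no Hopf bundle.

A plane system would give a normal subgroup of index 1 or~3 in $K(G)$ that preserves three orthogonal planes. But every such subgroup is still irreducible on one of the 3-spaces. So $G$ is polyhedral, and Lemma~\ref{pair}(b) gives the counts. The normalizer makes only one identification: for $H=[3,4,3]$, the group $[[3,4,3]]$ exchanges two of the four real characters.

In case (iv), the four groups $Q$ in (b) are the primitive permutation groups of degree~6. Let $D\le\F_2^6$ be the diagonal subgroup of $G$. It contains a nonconstant vector, and this vector is moved by some 5-cycle in $Q$. The 5-cycle acts irreducibly on the even vectors supported on its five points. So $D$ contains a vector of weight~2, and by 2-transitivity it contains all even vectors. Thus $G$ is one of the ten groups in (b).

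For these groups, $K(G)$ is perfect and absolutely irreducible. So they are polyhedral and have no 3-space system. They are pairwise nonconjugate, because the largest normal 2-subgroup $D$ determines the six lines.

In case (v), the normalizer has quotient $C_2^2$ by Fact~B. This gives five pairwise nonconjugate groups for each simple group. Again $K(G)$ is perfect and absolutely irreducible, and it distinguishes these groups from those in (a) and~(b).
\end{proof}

\section{The reducible groups}

Equivalent irreducible orthogonal representations are orthogonally equivalent. Therefore, if two groups with given decompositions into irreducible summands are conjugate, some conjugating map carries one decomposition to the other. We use this throughout the section.

\subsection{The types with finitely many groups}\label{fin}

\paragraph{Type $5+1$.}
We first recall the irreducible subgroups of $\Or(5)$ (compare \cite{Br,MZ}). The arguments of Propositions~\ref{coarse} and~\ref{poly} apply, since a 5-group has no real irreducible representation of degree~5.

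A monomial group with a nonscalar diagonal element contains all even sign changes. It induces $C_5$, $D_{10}$, $C_5\rtimes C_4$, $A_5$ or $S_5$ on the axes. These groups have $h=1,2,2,1,2$ real characters. Each yields its full preimage, with $2h$ real characters, and $h$ further groups, with $h$ real characters each. This makes 13 groups with 30 real characters in total. Fact~B gives ten more groups, with $2(1+2+2+2+4)=22$ real characters.

A group of type $5+1$ is the product of one of these 23 groups with $\{\pm1\}$, or it is the graph of one of the 52 characters. The normalizers fix all these characters: each is a product of a power of $\det$ and a character of the image under $g\mapsto\det(g)g$, and this image has at most two real characters. So there are $23+52=75$ groups.

\paragraph{Type $3+3$.}
We apply Lemma~\ref{pair}(a). Up to mirror images, there are 13 groups $H$ (numbers 20--32 in \cite{RR}). If $H$ has $h$ real characters, the five subgroups $Y$ give $h^2+3h+1$ choices. All real characters come from the sign characters of factors $O$. So the normalizer acts on these choices only by exchanging the two 3-spaces.

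No exchange is available for $\pm[O\times T]$, $\pm[I\times O]$ and $\pm[I\times T]$, which give $11+11+5$ groups. For the other ten groups $H$, we count according to whether $Y$ is trivial, a factor of $Z$, $\{\pm\id\}$, or $Z$.
\begin{itemize}
\item The six groups with factors $T,T$ or $I,I$ give $1+1+1+1$ groups each.
\item The three proper subgroups of $\pm[O\times O]$ with factors $O,O$ give $3+2+2+1$ groups each.
\item The group $\pm[O\times O]$ gives $10+4+3+1$ groups.
\end{itemize}
The total is $27+24+24+18=93$.

\paragraph{Type $3+1+1+1$.}
Here $G<\SO(3)\times\F_2^4$ projects onto $R=T$, $O$ or $I$. It is given by a subspace $Y\le\F_2^4$ and a homomorphism $R\to\F_2^4/Y$. This amounts to a linear subspace for $T$ and $I$, and to an affine subspace for $O$. Conjugacy permutes the last three coordinates.

The following table counts the objects fixed by a coordinate permutation $g$. An invariant subspace $Y$ contributes $1$, $f_1$ and $(f_1^2+f_2)/2$ to the three rows, where $f_k$ is the number of fixed points of $g^k$ on $\F_2^4/Y$.
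\begin{equation}\label{burn}
\begin{array}{l|rrrrr}
g&\id&(12)&(123)&(12)(34)&(1234)\\\hline
\text{linear subspaces}&67&27&10&15&5\\
\text{affine subspaces}&307&91&22&39&9\\
\text{multisets of two cosets of one subspace}&1072&256&40&96&16
\end{array}
\end{equation}
By Burnside's lemma, $S_3$ has 28 orbits on the linear subspaces and 104 orbits on the affine subspaces. So there are $28+28+104=160$ groups.

\paragraph{Diagonal groups.}
These are the binary linear codes of length~6, up to permutations of the coordinates. Their number is $1+6+16+22+16+6+1=68$ \cite{Sl}.

\subsection{The plane extensions}
Consider the types $4+2$, $4+1+1$, $3+1+2$ and $1+1+1+1+2$. In each of them, the indicated splitting $\R^4\oplus\R^2$ is determined by the group. Let $A$ be the projection to $\Or(4)$. For the first two types, $A$ is irreducible, so it is polyhedral, tubical or toroidal. For the third type, it is one of the 21 axial groups of \cite{RR}. For the last type, it is diagonal. Lemma~\ref{plane} now gives:

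\begin{proposition}\label{ext}
The groups of these four types are the groups $A(n,\rho)$ and $A[n,\varepsilon]$. Here $A$ runs through the irreducible, axial and diagonal 4-dimensional groups. For reducible $A$, the projection to $\Or(2)$ must contain a rotation of order at least~3, which is automatic if $n\ge3$.

Two of these groups are conjugate if and only if they have the same form, the same $A$ and the same $n$, and a trace-preserving automorphism of $A$ carries one $\varepsilon$, or one equivalence class of $\rho$, to the other.\qed
\end{proposition}

The trace-preserving automorphisms are those induced by the normalizer of $A$ in $\Or(4)$. We now count the one-parameter families in class~(6).

\paragraph{Polyhedral $A$.}
Up to mirror images, there are 22 groups. A homomorphism to $\Or(2)$ kills every perfect subgroup and the subgroup $Q_8$ of every copy of $\SL_2(3)$. So it factors through the quotient $Q$ shown in Table~\ref{tab:ext}.

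The groups $[[3,3,3]]$, $[3,3,4]$ and $[[3,4,3]]$ are self-normalizing. Among the other quotients, only $C_3^2$, $C_3^2\rtimes C_2$ and $S_3^2$ have automorphisms that move a real representation of degree at most~2. In these cases the normalizer is $[[3,4,3]]$. It has two orbits on the four subgroups of order~3 in $C_3^2$, and it exchanges the factors of $S_3^2$. Counting real characters, sums of two real characters, and irreducible real representations of degree~2 gives the table. The total is 157 families.

\begin{table}[ht]\centering
\begin{tabular}{|l|l|cc|}\hline
$A$&$Q$&$\varepsilon$&$\rho$\\\hline
$[3,3,3]^+$, $[3,3,5]^+$&$1$&1&1\\
$[3,3,3]$, $[[3,3,3]]^+$, $[[3,3,3]^+]$, $[3,3,5]$&$C_2$&2&3\\
$[^+3,3,4^+]$, $\pm[I\times T]$&$C_3$&1&2\\
$[3,3,4]^+$, $[3,3,4^+]$, $\pm[I\times O]$&$S_3$&2&4\\
$[^+3,3,4]$&$C_6$&2&5\\
$[[3,3,3]]$&$C_2^2$&4&10\\
$[3,3,4]$&$D_{12}$&4&12\\
$\pm[T\times T]$&$C_3^2$&1&3\\
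$[3,4,3^+]$, $\pm[O\times T]$&$C_3\times S_3$&2&6\\
$[3,4,3]^+$&$C_3^2\rtimes C_2$&2&5\\
$[[3,4,3]^+]$&$C_3^2\rtimes C_4$&2&4\\
$[3,4,3]$, $\pm[O\times O]$&$S_3^2$&3&9\\
$[[3,4,3]]$&$S_3\wr C_2$&4&11\\\hline
\end{tabular}
\caption{The numbers of inequivalent choices of $\varepsilon$ and $\rho$ for each polyhedral $A<\Or(4)$.}\label{tab:ext}
\end{table}

\paragraph{Axial $A$.}
Here $A\cong R\times Y$ with $R\in\{T,O,I\}$ and $Y\le C_2^2$, and the normalizer makes no identifications. For $R=T$ and for $R=I$, there are $1,3,1$ groups with $|Y|=1,2,4$, respectively. For $R=O$ there are $4,6,1$.

The number of real characters is $h=2|Y|$ for $O$, and $h=|Y|$ otherwise. The number of irreducible real representations of degree~2 is $j=0$ for $I$, and $j=|Y|$ otherwise. Each group gives $h+\binom{h+1}2+j$ families. Summing over $I$, $T$ and $O$ yields $31+42+168=241$.

\paragraph{Diagonal $A$.}
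The characters of $A\le\F_2^4$ are the cosets of $A^\perp$. Burnside's lemma for $S_4$, applied to the last two rows of \eqref{burn}, gives $50+138=188$ families.

Altogether, class (6) has $157+241+188=586$ families.

\subsection{The triaxial groups}
The types $2+2+2$ and $2+2+1+1$ remain. We call these groups \emph{triaxial}. They preserve each plane of a plane system, and they are conjugate in $\Or(6)$ only if they are conjugate in $\Or(2)\wr S_3$.

\begin{proposition}\label{triax}
The triaxial groups correspond bijectively to the $B_3$-orbits of triples $(P,L,\gamma)$, where
\begin{itemize}
\item $P\le B_3$ is a group of diagonal matrices,
\item $L\supseteq\Z^3$ is a $P$-invariant lattice,
\item $\gamma\in H^1(P,\R^3/L)$,
\end{itemize}
and the resulting group acts on at least two of the planes with a rotation of order at least~3. The space groups that occur are the 74 triclinic, monoclinic and orthorhombic ones.
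\end{proposition}
\begin{proof}
Up to a change of origin, the space groups with linear part $P$ and lattice $L$ are classified by $H^1(P,\R^3/L)$. The first claim therefore follows from Proposition~\ref{frame}. A diagonal group $P$ belongs to one of the three crystal systems named. Conversely, each of the 74 space groups occurs if we take three times its conventional basis as the frame.
\end{proof}

All types have now been treated, and Theorem~\ref{main} is proved.

\section{The number of groups}

In dimension~4 there are $\Theta(M^2)$ point groups of order at most $M$ \cite{RR}. Theorem~\ref{main} gives the 6-dimensional count.

\begin{corollary}
The number of 6-dimensional point groups of order at most $M$ is asymptotic to $\frac{\pi^2\zeta(3)}{384}M^3$.
\end{corollary}
\begin{proof}
Classes (1)--(6) contribute $O(M\log M)$ groups. By the tables of \cite{RR}, there are $O(M\log M)$ irreducible groups $A<\Or(4)$ of order at most $M$. Each has $O(|A|)$ choices of $\rho$ or $\varepsilon$ and at most $M/|A|$ choices of $n$. So class (7) contributes $O(M^2\log M)$.

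The lattices $L\supseteq\Z^3$ are counted by the Dirichlet series $\zeta(s)\zeta(s-1)\zeta(s-2)$. Hence there are asymptotically $\zeta(2)\zeta(3)M^3/3$ of index at most $M$. Suppose that $L$ is fixed by a nonscalar element of $B_3$. Then it is fixed by a rotation of order 2 or~3, and it contains with bounded index the direct sum of its intersections with the axis and the perpendicular plane. There are only $O(M^2)$ such lattices, and each supports a bounded number of groups.

Every other lattice has a $B_3$-orbit of size~24. It gives one group with $P=1$ and one group, of twice the order, with $P=\{\pm1\}$. All but $O(M)$ of these groups are triaxial. The leading coefficient is therefore $\frac1{24}\cdot\frac98\cdot\frac13\,\zeta(2)\zeta(3)$.
\end{proof}

\paragraph{A check against Blichfeldt's list.}
Consider the groups in $\SO(6)$ that contain $-\id$. Our lists have $6+4+3$ polyhedral groups of this kind, 9 of type $5+1$, and 13 of type $3+3$. Five of the last 13 preserve a plane system or a Hopf bundle. This leaves $13+9+8=30$ groups, in agreement with the number of primitive collineation groups of degree~4 \cite{Bl,HH}.

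\section{Higher dimensions}

The irreducible subgroups of $\Or(7)$ are known from the work of Wales~\cite{W1,W2}. Together with Theorem~\ref{main}, this supplies all irreducible summands of point groups up to dimension~7. In dimension~8, Proposition~\ref{frame} carries over with four-dimensional space groups. Lemma~\ref{tri} does not carry over directly, because its proof uses that the number of planes is prime.

\end{document}
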